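\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}

\begin{document}

\begin{center}
\large\bf Electric S-brane attractors:\\
everlasting acceleration with small or zero variation of G
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Electric $S$-brane solutions on products of Ricci-flat spaces are
studied. In the known solutions related to Lie algebras of rank 2 and 3,
acceleration coexists with a small $\delta=\dot G/(GH)$ only near one
instant. We show that with two branes, one of which covers our 3-space,
it can do so forever. Any negative deceleration parameter $q$ and any
small $\delta$, including $\delta=0$, are realized by an exact solution
which attracts all solutions of the cosmological ansatz. With $n$ extra
dimensions, such limiting values can be reached without phantom fields if
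and only if $q>(n+2)\delta/(3n-(n-1)\delta)$. Otherwise one phantom is
enough. If no brane covers our space, acceleration with $|\delta|\le0.1$
lasts less than $0.051$ e-folds, whatever the intersection rules. We also
obtain accelerating solutions with constant $G$ for every simple Lie
algebra of rank at least 2 and, after adding dust and radiation, the exact
flat $\Lambda$CDM expansion with constant $G$.
\end{abstract}

\section{Introduction}

In multidimensional cosmology the effective gravitational constant $G$ is
inversely proportional to the internal volume. A model therefore has to
combine accelerated expansion of our 3-space with a small value of
$\delta=\dot G/(GH)$, where $H$ is the Hubble parameter.

Ivashchuk, Kononogov and Melnikov \cite{IKM}, extending \cite{AIM},
achieved this with two electric branes whose intersections correspond to
the Lie algebras $A_2$, $C_2$ and $G_2$. Golubtsova \cite{Gol} treated the
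algebras of rank 3. These solutions need phantom scalar fields and tuned
charges. The bound $|\delta|<0.1$ holds only near the minimum of $G$, and
$\delta\to2$ at late times.

Acceleration with a constant small $\delta$ is known in other theories,
e.g.\ for a fluid with postulated anisotropic pressures \cite{AIKM} and,
with local stability, in Einstein--Gauss--Bonnet gravity \cite{EI}.
Steinhardt and Wesley \cite{SW} derived necessary conditions on the
variation of $G$ from the null energy condition. Russo and Townsend
\cite{RT} found eternally accelerating compactifications that obey the
strong and dominant energy conditions, and asked for a field theory
producing them.

Here we keep the action of \cite{IKM} and its Ricci-flat factor spaces,
but let one brane cover our 3-space. The admissible interval then becomes
infinite, $\delta$ may be arbitrarily small or zero, and no tuning of
charges or initial data is needed (Theorem 1). We prove that this change
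of configuration is unavoidable, and we determine exactly when phantoms
can be dispensed with (Theorem 2).

The mechanism, a balance between an exponential potential and a form
field, is not new. It underlies the dilaton--axion scaling solutions of
\cite{ST,RT2} and anisotropic power-law inflation \cite{KSW}. Our
phantom-free model reduces in four dimensions to a system of the type
whose phase space is analyzed in \cite{RT2}. Convergence from arbitrary
initial data was proved in \cite{STT} for canonical scalars, in regimes
where the axions decouple. In the proof below both forms stay active and
a phantom is allowed.

Section 2 contains the field equations and a family of exact solutions.
The two theorems are in Section 3. Section 4 gives examples: a model
without phantoms, solutions with constant $G$ for simple Lie algebras,
and the $\Lambda$CDM expansion. The attractor property is proved in the
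Appendix.

\section{The model}

We take the action of \cite{IKM} with $r$ forms $F^s=dA^s$ of ranks $N_s$:
\begin{equation}\label{act}
S=\int d^Dx\sqrt{|g|}\Bigl\{R[g]
-h_{\alpha\beta}g^{MN}\partial_M\varphi^\alpha\partial_N\varphi^\beta
-\sum_{s=1}^r\frac{e^{2\lambda_s(\varphi)}}{N_s!}(F^s)^2\Bigr\}.
\end{equation}
Here $\varphi\in\R^l$, the $\lambda_s$ are linear, and $h$ is a constant
non-degenerate symmetric form. Its negative directions are the phantom
fields.

Space-time is $(u_-,u_+)\times M_0\times M_1\times\dots\times M_f$, where
$(M_i,g^i)$ is oriented, Ricci-flat and of dimension $d_i$. Our space is
$M_0$, with $d_0=3$, and $n=d_1+\dots+d_f=D-4\ge1$. Each form carries one
electric brane, covering the factors in a set
$I_s\subset\{0,\dots,f\}$. Thus $N_s=d(I_s)+1$, where
$d(I)=\sum_{i\in I}d_i$. Put $x=(\beta^i,\varphi^\alpha)$ and introduce
the linear forms
\begin{equation}
W=\sum_{i\ge1}d_i\beta^i,\qquad \gamma=3\beta^0+W,\qquad
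U^s=\sum_{i\in I_s}d_i\beta^i-\lambda_s(\varphi).
\end{equation}
By a \emph{solution} we always mean one with $x=x(u)$ and
\begin{equation}\label{ans}
g=-e^{2\gamma}du\otimes du+\sum_{i=0}^fe^{2\beta^i}g^i,\qquad
F^s=Q_se^{2U^s(x)}du\wedge\omega(I_s),
\end{equation}
where $\omega(I)$ is the product of the volume forms of the $M_i$,
$i\in I$, and the charges $Q_s$ are nonzero constants.

The equations for the forms then hold identically. The remaining field
equations are equivalent to the Toda-like system \cite{IM}
\begin{equation}\label{eom}
x''=-\sum_sQ_s^2e^{2U^s(x)}\,U^s,\qquad
(x',x')+\sum_sQ_s^2e^{2U^s(x)}=0.
\end{equation}
A prime denotes $d/du$, and vectors are identified with linear forms by
the scalar product
\begin{equation}
(x,x)=\sum_{i=0}^fd_i(\beta^i)^2-\gamma^2+h(\varphi,\varphi).
\end{equation}
This product is Lorentzian when $h$ is positive-definite. The
$\beta^i$-component of the vector $U^s$ is $1-d(I_s)/(n+2)$ for
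$i\in I_s$ and $-d(I_s)/(n+2)$ otherwise, and
\begin{equation}\label{UU}
(U^s,U^{s'})=d(I_s\cap I_{s'})-\frac{d(I_s)d(I_{s'})}{n+2}
+h^{-1}(\lambda_s,\lambda_{s'}).
\end{equation}
Let $\theta_s=1$ if the brane covers $M_0$ and $\theta_s=0$ otherwise.
The brane covers $m_s=d(I_s)-3\theta_s\le n$ internal dimensions. For the
vector $U^s$ we get
\begin{equation}\label{XY}
\beta^0(U^s)=\frac{(n-1)\theta_s-m_s}{n+2},\qquad
W(U^s)=-2\beta^0(U^s)-\theta_s .
\end{equation}

As in \cite{IKM}, we use the Jordan frame. The scale factor of our space
is $a=e^N$ with $N=\beta^0$, the synchronous time is given by
$d\tau=e^\gamma du$, and $G={\rm const}\cdot e^{-W}$. A dot denotes
$d/d\tau$. Since $H=\dot a/a=e^{-\gamma}N'$, we have
\begin{equation}\label{dq}
\delta=\frac{\dot G}{GH}=-\frac{W'}{N'},\qquad
q=-\frac{a\ddot a}{\dot a^2}=2-\delta-\frac{N''}{N'^2}.
\end{equation}
Three functions of $(\delta,q)$ will be used:
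\begin{equation}\label{kbP}
k=2-\delta-q,\qquad b=3-\frac{n-1}{n}\,\delta,\qquad
P=bq-\frac{n+2}{n}\,\delta .
\end{equation}
They satisfy
\begin{equation}\label{id}
(3-\delta)^2-3-\delta^2/n=bk+P .
\end{equation}

All our exact solutions come from the following variant of the block
ansatz of \cite{IM}.

\medskip\noindent
{\bf Lemma.} {\it Let $\xi$ be a vector with $\beta^0(\xi)=1$ and
$(\xi,\xi)=-C<0$. Let the indices $s$ be divided into blocks $B$, with
numbers $k_B$ and weights $w_s>0$ such that
\begin{equation}\label{block}
\sum_{s\in B}w_s=1,\qquad U^s(\xi)=k_B\quad(s\in B),\qquad
\sum_{s\in B}w_sU^s=-\frac{k_B}{C}\,\xi .
\end{equation}
Then for any $c_B>0$ there is a solution $x=N(u)\xi$ with
$Q_s^2=Cc_Bw_s$ for $s\in B$, and
\begin{equation}\label{HH}
\delta=-W(\xi),\qquad H^2=\sum_Bc_B\,a^{2(k_B+\delta-3)}.
\end{equation}}

\noindent{\it Proof.} Let $N'=(\sum_Bc_Be^{2k_BN})^{1/2}$. This gives the
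constraint in (\ref{eom}). Differentiation gives
$N''=\sum_Bc_Bk_Be^{2k_BN}$, which by (\ref{block}) is the first equation
in (\ref{eom}). Finally, $\gamma=(3-\delta)N$ yields (\ref{HH}).
\hfill$\Box$

\section{Solutions with everlasting acceleration and small $\dot G$}

Fix target values
\begin{equation}\label{range}
-n<\delta_*<2,\qquad q_*<0,
\end{equation}
and let $k_*,b_*,P_*$ be the corresponding values of (\ref{kbP}). Then
$k_*$ and $b_*$ are positive, and so are the weights
\begin{equation}
w_1=\frac{2-\delta_*}{b_*},\qquad w_2=\frac{1+\delta_*/n}{b_*},\qquad
w_1+w_2=1 .
\end{equation}
Take two branes,
\begin{equation}\label{br}
I_1=\{0,1,\dots,f\},\qquad I_2=\{1,\dots,f\}.
\end{equation}
The first form has rank $D$ and acts as an exponential potential. (The
special role of such a term for asymptotic acceleration was noticed in
\cite{HSV}.) Choose the scalar sector, a vector $p\in\R^l$ and a linear
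form $\mu$ as follows.
\begin{itemize}
\item[\bf(A)] If $P_*>0$: \ $l=1$, $h=1$, $p=\sqrt{P_*}$,
$\mu=3\varphi/\sqrt{P_*}$.
\item[\bf(B)] If $P_*\le0$: \ $l=2$, $h={\rm diag}(1,-1)$,
$p=(1,\sqrt{1-P_*})$, $\mu=3\varphi^1$.
\end{itemize}
Case (A) has no phantom, and case (B) has one. In both cases
$h(p,p)=P_*$, $\mu(p)=3$ and $h^{-1}(\mu,\mu)>0$. The couplings are
\begin{equation}\label{lam}
\lambda_1=h(p,\cdot)/b_*+w_2\mu,\qquad
\lambda_2=h(p,\cdot)/b_*-w_1\mu .
\end{equation}

\medskip\noindent
{\bf Theorem 1.} {\it Consider the model (\ref{br}), (\ref{lam}).

{\rm(i)} For each $H_0>0$ it has the exact solution
\begin{equation}\label{sol}
\begin{gathered}
g=-d\tau\otimes d\tau+a^2g^0+a^{-2\delta_*/n}\sum_{i\ge1}g^i,\qquad
\dot a=H_0a^{-q_*},\\
\varphi=p\ln a,\qquad
F^s=Q_s\,a^{1-\delta_*-2q_*}\,d\tau\wedge\omega(I_s),
\end{gathered}
\end{equation}
with $Q_s^2=b_*k_*w_sH_0^2$. On it $\delta=\delta_*$ and $q=q_*$ at all
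times.

{\rm(ii)} Take any nonzero charges and any maximally extended solution.
After a reversal of time, if necessary, $a\to\infty$ at its future end,
$H$ is eventually positive, and for some $c>0$
\begin{equation}\label{conv}
\delta=\delta_*+O(a^{-c}),\qquad q=q_*+O(a^{-c}).
\end{equation}
In case {\rm(A)} the required direction of time is the one in which the
total volume $e^\gamma$ grows.}

\medskip\noindent{\it Proof.} Let $\xi$ have the components $\beta^0=1$,
$\beta^i=-\delta_*/n$ for $i\ge1$, and $\varphi=p$. By (\ref{id}),
$(\xi,\xi)=-b_*k_*$. Moreover,
\begin{equation}\label{xi}
(\xi,x)=-3(2-\delta_*)\beta^0-b_*W+h(p,\varphi)
=-b_*\,(w_1U^1+w_2U^2)(x).
\end{equation}
The form $U^1-U^2=3\beta^0-\mu(\varphi)$ vanishes on $\xi$, so
$U^1(\xi)=U^2(\xi)=k_*$. The Lemma with one block and $C=b_*k_*$ gives
(i). Part (ii) is proved in the Appendix. \hfill$\Box$

\medskip
Integrating (\ref{conv}), we see that $Ga^{-\delta_*}$ and $Ha^{1+q_*}$
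tend to positive constants. The acceleration lasts for infinitely many
e-folds and, when $q_*\ge-1$, for an infinite synchronous time. In
particular, for $\delta_*=0$, $q_*=-1$ every solution tends to de Sitter
expansion with constant $G$.

We now show that neither the use of both types of branes nor the
condition $P_*>0$ in case (A) can be dropped.

\medskip\noindent
{\bf Theorem 2.} {\it Consider a solution of the model (\ref{act}) with
any number of branes and arbitrary intersections and couplings.

{\rm(i)} Let $H>0$, $q\le0$ and $|\delta|\le\varepsilon<1$ throughout an
interval of $\Delta N$ e-folds. Then, for any signature of $h$,
\begin{align}
\Delta N&\le\frac{2\varepsilon}{4-\varepsilon^2}
&&\text{if no brane covers }M_0,\label{b1}\\
\Delta N&\le\frac{2\varepsilon}{(n-\varepsilon)(2-\varepsilon)}
&&\text{if all branes cover }M_0.\label{b2}
\end{align}

{\rm(ii)} Let $h$ be positive-definite. Suppose that $H>0$, $a\to\infty$
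and $(\delta,q)$ tends to a point $(\delta_*,q_*)$ of the domain
(\ref{range}). Then $P_*>0$, that is,
\begin{equation}\label{thr}
q_*>\frac{(n+2)\,\delta_*}{3n-(n-1)\delta_*}.
\end{equation}}

\noindent{\it Proof.} Put $\rho_s=Q_s^2e^{2U^s}/N'^2>0$ and
$\rho_c=\sum_s\theta_s\rho_s$. By (\ref{dq}), $N''/N'^2=k$. Equations
(\ref{eom}) and (\ref{XY}) give
\begin{equation}\label{e1}
(n+2)k=\sum_sm_s\rho_s-(n-1)\rho_c
\end{equation}
and $W''/N'^2=\rho_c-2k$. Differentiating $\delta=-W'/N'$, we find
\begin{equation}\label{e2}
\frac{d\delta}{dN}=(2-\delta)k-\rho_c .
\end{equation}

(i) Here $k\ge2-\delta>0$. If no brane covers $M_0$, then $\rho_c=0$, and
(\ref{e2}) gives $d(2-\delta)^{-1}/dN\ge1$. Hence
$\Delta N\le(2-\varepsilon)^{-1}-(2+\varepsilon)^{-1}$, which is
(\ref{b1}). If all branes cover $M_0$, then (\ref{e1}) and $m_s\le n$ give
$\rho_c\ge(n+2)k$. Hence
$d\delta/dN\le-(n+\delta)k\le-(n-\varepsilon)(2-\varepsilon)$, and
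(\ref{b2}) follows.

(ii) By (\ref{id}), the constraint reads
\begin{equation}\label{e3}
T+\sum_s\rho_s=bk+P,
\end{equation}
where
\[
T=\sum_{i\ge1}d_i\Bigl(\frac{d\beta^i}{dN}+\frac{\delta}{n}\Bigr)^2
+h\Bigl(\frac{d\varphi}{dN},\frac{d\varphi}{dN}\Bigr)\ge0 .
\]
Eliminating $\rho_c$ from (\ref{e1}) and (\ref{e2}) gives
$\sum_sm_s\rho_s=nbk-(n-1)\,d\delta/dN$. Therefore
\begin{equation}\label{e4}
P+\frac{n-1}{n}\frac{d\delta}{dN}
=T+\sum_s\Bigl(1-\frac{m_s}{n}\Bigr)\rho_s ,
\end{equation}
and all terms on the right are non-negative. Write
$\langle X\rangle=\lim_{N\to\infty}N^{-1}\int_{N_0}^NX\,dN$. Since
$\delta$ converges, $\langle d\delta/dN\rangle=0$, and (\ref{e4}) gives
$P_*\ge0$.

Suppose that $P_*=0$. Then $\langle T\rangle=0$, and
$\langle\rho_s\rangle=0$ whenever $m_s<n$. The Cauchy--Schwarz inequality
gives $\varphi=o(N)$. Also $d\ln N'/dN=k$, so $\ln N'=k_*N+o(N)$. For a
brane with $\theta_s=0$ and $m_s=n$ we have $U^s=W-\lambda_s(\varphi)$,
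and hence
\[
\ln\rho_s=-2(\delta_*+k_*)N+o(N)=-2(2-q_*)N+o(N)\to-\infty .
\]
Thus $\langle\rho_s\rangle=0$ for every brane with $\theta_s=0$, i.e.\
$\langle\sum_s\rho_s-\rho_c\rangle=0$. But by (\ref{e3}) and (\ref{e2})
this average equals $b_*k_*-(2-\delta_*)k_*=(1+\delta_*/n)k_*>0$, a
contradiction. \hfill$\Box$

\medskip
The non-negativity of the left-hand side of (\ref{e4}) is the null energy
condition along the internal directions, as used in \cite{SW}. What is
added here is that the limiting inequality is strict and, by Theorem 1,
also sufficient.

The solutions of \cite{IKM,AIM,Gol} fall under (\ref{b1}). For
$\varepsilon=0.1$ it gives $\Delta N<0.051$, so no choice of Lie algebra
can make their admissible interval long.

Condition (\ref{thr}) forces $\delta_*<0$ and $|q_*|<|\delta_*|$. Without
phantoms, everlasting acceleration is thus compatible with any positive
bound on $|\delta|$, but it is weak when this bound is small. A limit with
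$|q_*|$ of order one and small $|\delta_*|$ requires a phantom, and one
suffices.

\section{Examples}

\subsection{A model without phantom fields}

In case (A) the couplings (\ref{lam}) are
\begin{equation}
\lambda_1=\frac{1+q_*}{\sqrt{P_*}}\,\varphi,\qquad
\lambda_2=\frac{q_*-2}{\sqrt{P_*}}\,\varphi .
\end{equation}
Take $D=5$, $\delta_*=-1/12$ and $q_*=-1/16$. Then $P_*=1/16$,
$\lambda_1=15\varphi/4$ and $\lambda_2=-33\varphi/4$. Every solution with
growing total volume behaves at late times as
\begin{equation}
a\sim{\rm const}\cdot\tau^{16/15},\qquad
G\sim{\rm const}\cdot\tau^{-4/45}.
\end{equation}
From some moment on, it accelerates and obeys the bound $|\delta|<0.1$
adopted in \cite{IKM}.

The spatially flat accelerating compactifications to four dimensions in
\cite{RT} are metrics of the form (\ref{sol}) with $q_*<0$, $\delta_*<2$
and
\[
R_{\tau\tau}/H^2=(3-\delta_*)q_*-\delta_*(1+\delta_*/n)\ge0 .
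\]
These conditions imply $-n<\delta_*<0$ and
$P_*=R_{\tau\tau}/H^2-\delta_*k_*/n>0$. Each of these metrics is therefore
the attractor of a field theory without ghosts, which gives a realization
of the stress tensor considered in \cite{RT}. The strong energy condition
holds on these solutions, though not on all configurations of the theory.
No embedding in supergravity is claimed.

\subsection{Constant $G$ for simple Lie algebras}

Let $K_s=(U^s,U^s)<0$, and let $A_{ss'}=2(U^s,U^{s'})/K_{s'}$ be the
Cartan matrix of a simple Lie algebra of rank $r\ge2$. Define $\nu_s>0$ by
$\sum_{s'}A_{ss'}\nu_{s'}=2$. (These numbers are denoted by $n_s$ in
\cite{IKM}.) Put
\begin{equation}
\kappa^{-1}=\sum_s\frac{\nu_s}{|K_s|},\qquad
w_s=\frac{\kappa\nu_s}{|K_s|},\qquad U=\sum_sw_sU^s .
\end{equation}
Then $(U^s,U)=(U,U)=-\kappa$. The weights are rational and do not depend
on the common scale of the $K_s$.

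Suppose that only the last brane covers $M_0$ and that
\begin{equation}\label{dio}
\sum_sw_sm_s=\tfrac32\,n\,w_r .
\end{equation}
By (\ref{XY}), $\beta^0(U)=-w_r/2$ and $W(U)=0$. The Lemma applies with
one block, $\xi=-2U/w_r$, $k_B=2\kappa/w_r$ and $C=4\kappa/w_r^2$. It
gives a solution with
\begin{equation}\label{lie}
G={\rm const},\qquad q=2-2|K_r|/\nu_r .
\end{equation}
This solution accelerates at all times if $|K_r|>\nu_r$, and the
expansion is de Sitter if $|K_r|=3\nu_r/2$.

Such configurations exist for every algebra and every $q<0$. Number the
branes so that $w_r\le1/2$, and choose $n$ so that $m=3nw_r/2<n$ is an
integer. Take $d_1=m$, $d_2=n-m$, $I_r=\{0,1\}$ and $I_s=\{1\}$ for $s<r$.
Then (\ref{dio}) holds, and (\ref{UU}) prescribes the symmetric matrix
$h^{-1}(\lambda_s,\lambda_{s'})$. By diagonalization, any symmetric
$r\times r$ matrix has this form with $l=r$ and a suitable signature of
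$h$.

In rank 2 we can keep the five factor spaces and the two phantom fields,
$h_{\alpha\beta}=-\delta_{\alpha\beta}$, of \cite{IKM}, and only add $M_0$
to the second brane:
\[
I_1=\{1,2,3\},\qquad I_2=\{0,1,2,4\}.
\]
Here $A_{12}=-1$, $A_{21}=-j$ and $K_2=jK_1$, with $j=1,2,3$ for
$A_2,C_2,G_2$. The following dimensions solve (\ref{dio}).
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c|c|c}
 & $(\nu_1,\nu_2)$ & $(w_1,w_2)$ & $(d_1,\dots,d_4)$ & $D$ &
$(\vec\lambda_1^2,\ \vec\lambda_1\vec\lambda_2,\ \vec\lambda_2^2)$\\ \hline
$A_2$ & $(2,2)$ & $(\frac12,\frac12)$ & $(1,1,1,1)$ & 8 &
$(\frac72,-2,2)$\\
$C_2$ & $(3,4)$ & $(\frac35,\frac25)$ & $(1,1,1,4)$ & 11 & $(4,-3,4)$\\
$G_2$ & $(6,10)$ & $(\frac9{14},\frac5{14})$ & $(1,1,3,7)$ & 16 &
$(\frac{275}{42},-\frac{51}7,\frac{82}7)$
\end{tabular}
\end{center}
The last column lists the Euclidean products required by (\ref{UU}) at
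$|K_2|=\nu_2$. These Gram matrices are positive-definite, with
determinants $3$, $7$ and $496/21$. Increasing $|K_2|$ adds a positive
multiple of the positive-definite matrix with entries $(1/j,-1/2,1)$. So
the vectors $\vec\lambda_1,\vec\lambda_2\in\R^2$ exist for all $q<0$.

Unlike (\ref{sol}), these rank-2 solutions are unstable. They have
$(U^1-U^2,U^1-U^2)<0$, so the linearization in the Appendix has a
positive eigenvalue.

\subsection{The $\Lambda$CDM expansion with constant $G$}

Let us add to (\ref{act}) dust ($\zeta=0$) and radiation ($\zeta=1/3$),
with pressure $\zeta\varrho$ in $M_0$, no internal pressure and no
coupling to $\varphi$. Such a fluid enters (\ref{eom}) as one more term,
with \cite{IMf}
\begin{equation}\label{fl}
U=\tfrac32(1-\zeta)\beta^0+\tfrac12W,\qquad
\varrho=\tfrac12Q^2e^{2U-2\gamma},
\end{equation}
in units where the Einstein tensor equals the stress tensor.

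Take any $n\ge1$ and a single phantom field, $h=-1$. Let $\xi$ have the
components $\beta^0=1$, $\beta^i=0$ for $i\ge1$, and $\varphi=\sqrt3$.
Then $C=9$ and $-(\xi,x)=6\beta^0+3W+\sqrt3\,\varphi$. Each of the
following blocks satisfies (\ref{block}).
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|l|l}
$B$ & $k_B$ & linear forms $U^s$ & weights\\ \hline
$\Lambda$ & $3$ & $3\beta^0+W$; \ $W+\sqrt3\,\varphi$ &
$\frac23,\ \frac13$\\
d & $\frac32$ & $\frac32\beta^0+\frac12W$ (dust); \
$W+\frac{\sqrt3}2\varphi$; \ $\frac{\sqrt3}2\varphi$ &
$\frac23,\ \frac16,\ \frac16$\\
r & $1$ & $\beta^0+\frac12W$ (radiation); \ $\frac1{\sqrt3}\varphi$ &
$\frac23,\ \frac13$
\end{tabular}
\end{center}
The five entries other than the fluids come from one form of rank $D$,
two of rank $n+1$ and two of rank 1 (with $I_s=\emptyset$). The Lemma and
(\ref{fl}) give static internal spaces, hence constant $G$, and
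\begin{equation}
3H^2=\Lambda+\varrho_{\rm d}+\varrho_{\rm r},\qquad
\varrho_{\rm d}=3c_{\rm d}a^{-3},\qquad
\varrho_{\rm r}=3c_{\rm r}a^{-4},
\end{equation}
with $\Lambda=3c_\Lambda$. This is the standard flat Friedmann equation
for the actual densities of the two fluids, with arbitrary positive
$c_\Lambda,c_{\rm d},c_{\rm r}$. The null energy condition is violated,
as \cite{SW} requires. The charges are tied to the densities, and we do
not claim that this solution is stable.

\section{Conclusions}

We have shown that two electric branes suffice to keep our 3-space
accelerating forever with an arbitrarily small or vanishing variation of
$G$. For suitable couplings this is the late-time behaviour of all
solutions. Phantom fields can be avoided precisely under the condition
(\ref{thr}). The shortness of the intervals in \cite{IKM,AIM,Gol} is
caused by the absence of a brane covering our space and does not depend
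on the Lie algebra. With such a brane, every simple Lie algebra of rank at
least 2 admits accelerating solutions with constant $G$.

These results concern the homogeneous ansatz (\ref{ans}), with $G$
defined by the internal volume. Inhomogeneous perturbations and local
tests of gravity have not been considered.

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We prove part (ii) of Theorem 1. Put $U=w_1U^1+w_2U^2$ and $Z=U^1-U^2$.
By (\ref{xi}), $U=-\xi/b_*$. Hence $(U,Z)=0$ and
\begin{equation}
\kappa_1\equiv-(U,U)=\frac{k_*}{b_*}>0,\qquad
\kappa_2\equiv(Z,Z)=\frac{3(n-1)}{n+2}+h^{-1}(\mu,\mu)>0 .
\end{equation}
With $y=U(x)$ and $z=Z(x)$ we can write
\begin{equation}\label{dec}
x=\frac{y}{k_*}\,\xi+\frac{z}{\kappa_2}\,Z+x_\perp ,
\end{equation}
where $x_\perp$ is orthogonal to $U$ and $Z$. Since $U^1=U+w_2Z$ and
$U^2=U-w_1Z$, the first equation in (\ref{eom}) becomes
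\begin{equation}\label{xpp}
x''=e^{2y}\Bigl(\frac{2V}{b_*}\,\xi-V_z\,Z\Bigr),\qquad
V(z)=\tfrac12\bigl(Q_1^2e^{2w_2z}+Q_2^2e^{-2w_1z}\bigr).
\end{equation}
In particular, $x_\perp'$ is constant. The function $V$ has $V_{zz}>0$
and tends to $+\infty$ as $z\to\pm\infty$. Let $z_*$ be its minimum
point, and put $v_*=\sqrt{2\kappa_1V(z_*)}>0$.

Introduce a time $\sigma$ by $d\sigma=e^ydu$, and let $v=dy/d\sigma$.
Then (\ref{xpp}) gives the autonomous system
\begin{equation}\label{sys}
\frac{dv}{d\sigma}=2\kappa_1V-v^2,\qquad
\frac{dz}{d\sigma}=\eta,\qquad
\frac{d\eta}{d\sigma}=-v\eta-\kappa_2V_z .
\end{equation}
Reversing time if necessary, we may assume that $v(0)\ge0$.

\emph{Boundedness.} We have $dv/d\sigma>0$ at $v=0$, so $v$ stays
non-negative. The function $E=\eta^2/(2\kappa_2)+V(z)$ obeys
\begin{equation}\label{lyap}
dE/d\sigma=-v\eta^2/\kappa_2\le0 .
\end{equation}
Hence $z$ and $\eta$ are bounded, and
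$v\le\max\{v(0),\sqrt{2\kappa_1E(0)}\}$. The orbit therefore exists for
all $\sigma\ge0$. From $dv/d\sigma\ge v_*^2-v^2$ we also get
$\liminf v\ge v_*$.

\emph{Convergence.} The $\omega$-limit set of the orbit is non-empty,
compact and invariant. On it $E$ is constant and $v\ge v_*>0$. By
(\ref{lyap}), $\eta=0$ there. Then (\ref{sys}) gives $z=z_*$ and
$dv/d\sigma=v_*^2-v^2$. The only solution of this equation with
$v\ge v_*$ which is bounded on the whole real line is $v=v_*$. Thus
$(v,z,\eta)\to(v_*,z_*,0)$.

\emph{Rate.} The eigenvalues of the linearization of (\ref{sys}) at this
point are $-2v_*$ and the roots $\chi$ of
\begin{equation}
\chi^2+v_*\chi+\kappa_2V_{zz}(z_*)=0 .
\end{equation}
All of them have negative real parts, so the convergence is exponential
in $\sigma$. Also $y=v_*\sigma+O(1)\to\infty$, so $\sigma\to\infty$ is
the future end of the solution. From (\ref{dec}) and (\ref{xpp}) we
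obtain, with exponentially small errors,
\begin{equation}
e^{-y}x'\to\frac{v_*}{k_*}\,\xi,\qquad
e^{-2y}x''\to\frac{v_*^2}{k_*}\,\xi .
\end{equation}
Consequently $N'$ is eventually positive, $N=v_*\sigma/k_*+O(1)$,
$-W'/N'\to\delta_*$ and $N''/N'^2\to k_*$. By (\ref{dq}), this is
(\ref{conv}).

\emph{Direction of time.} In case (A) the scalar product is Lorentzian,
and $x'$ is timelike by the constraint in (\ref{eom}). The forms $U$ and
$\gamma$ are timelike, since $(\gamma,\gamma)=-(n+3)/(n+2)$, and both are
positive on the timelike vector $\xi$. They therefore have the same sign
on every timelike vector. Thus $v>0$ exactly when $\gamma'>0$.
\hfill$\Box$

\end{document}
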